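\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\swapnumbers
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem{numbered}[subsection]{}
\newenvironment{lemma}{\begin{numbered}{\bf Lemma.}\em}{\end{numbered}}
\newenvironment{para}[1]{\begin{numbered}{\bf #1}\rm}{\end{numbered}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{H\!H}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tensor}{\otimes}
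\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\colim}{colim}
\newcommand{\REnd}{\mathbb{R}\underline{\End}}

\begin{document}

\title[A converse to Deligne's conjecture]
{Iterated monoidal model categories, \\
and a converse to Deligne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The derived endomorphisms of the unit in a $d$-fold monoidal model
  category form a $(d+1)$-monoid.  Conversely, every simplicial
  $2$-monoid is the Hochschild cohomology of a simplicial monoid, and
  every $3$-monoid is that of a $2$-monoid, while the corresponding
  statement fails in each higher dimension.  Every $E_2$-ring spectrum
  is a topological Hochschild cohomology.  Over a field $k$, all
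  $E_2$-algebras are Hochschild complexes of dg algebras if and only if
  $k$ is algebraic over $\Q$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\noindent{\bf Deligne's conjecture and its converse.}
Kock and To\"en~\cite{KT} proved that for a monoidal model category
$(M,\tensor,I)$, the space $\REnd_M(I)$ is a simplicial $2$-monoid,
that is, an $E_2$-space.  For bimodules over a simplicial monoid $A$,
this makes the Hochschild cohomology $\HH(A)$ a $2$-monoid (see
also~\cite{Szymik}), in analogy with Deligne's conjecture for algebras
and ring spectra (see e.g.~\cite{MS}).  It is now known that the
Hochschild cohomology of an $E_d$-algebra, and the endomorphisms of the
unit in an $E_d$-monoidal $\infty$-category, are $E_{d+1}$-algebras
\cite{HA}, \cite{Francis}.  Linear versions of the theorem of Kock and
To\"en are due to Lowen and Van den Bergh~\cite{LVdB} and to
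Shoikhet~\cite{Shoikhet}, who treats $d$-fold monoidal abelian
categories under a non-degeneracy hypothesis.

These results leave open which $E_{d+1}$-algebras actually occur as
Hochschild cohomology.  The closest work we know is that of Batanin,
Berger and Markl \cite{BM}, \cite{BBM}, who show that the operad of all
natural operations on Hochschild cochains is no larger, up to homotopy,
than $E_2$.  That is a statement about operations, and it does not
realize any given algebra.

\bigskip

We first extend the theorem of Kock and To\"en as proposed at the end
of their paper.  The interchange maps are not required to be
equivalences.

\begin{theorem*}
  If $M$ is a $d$-fold monoidal model category, then $\REnd_M(I)$ is a
  simplicial $(d+1)$-monoid.
\end{theorem*}

Our main result says when Deligne's conjecture is a complete description
of Hochschild cohomology.  All equivalences in it preserve the full
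$E_{d+1}$- or $E_2$-structure.

\begin{theorem*}
  {\rm (a)} Let $d\geq1$.  Every simplicial $(d+1)$-monoid is equivalent
  to the Hochschild cohomology of a $d$-monoid if and only if $d\leq 2$.

  {\rm (b)} Every $E_2$-ring spectrum is equivalent to the Hochschild
  cohomology of an associative ring spectrum.

  {\rm (c)} Let $k$ be a field.  Every $E_2$-algebra over $k$ is
  equivalent to the Hochschild complex of a dg $k$-algebra if and only
  if $k$ is algebraic over $\Q$.
\end{theorem*}

In particular, the $2$-monoids $\HH(A)$ of \cite{KT} are all the
$2$-monoids there are.

The positive statements are proved in two steps.  First, an algebra $R$
is recovered as the Hochschild cohomology of the \emph{diagram} of all
algebras on which it acts.  This is in the spirit of Lawvere's
structure--semantics adjunction~\cite{Lawvere}; centres of algebraic
theories were computed by Dwyer and Szymik~\cite{DS}.

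Second, the diagram is assembled into one algebra.  In the linear case
we follow Gerstenhaber and Schack~\cite{GS}.  In the simplicial case we
use Clifford's semilattices of monoids~\cite{Clifford}.  These have
unwanted central idempotents, which we replace by non-central elements
without changing the rest of the cohomology.

The negative statements come from symmetries which act on all algebras
at once: rotations of $\mathbb{R}^d$ in (a), and derivations of $k$ in
(c).

\bigskip

Some limitations should be noted.  The algebras we construct are large.
Where the converse fails we do not classify the algebras that do occur,
and we study the linear converse only for $d=1$.  For $d\geq2$,
Hochschild cohomology means the $E_d$-centre, as is now standard, and not
the cohomology of the underlying $1$-monoid used in \cite[\S4]{KT}.

\section{Localization of iterated monoidal model categories}

\begin{para}{Conventions.}
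  We use $\infty$-categories as in \cite{HTT}, \cite{HA}.  We write
  $\cS$ for spaces, $\Sp$ for spectra, $L$ for simplicial localization,
  and $\cX^\simeq$ for the space of objects of $\cX$.  By the additivity
  theorem \cite[5.1.2.2]{HA}, an $E_{d+1}$-algebra is the same as an
  associative algebra in $E_d$-algebras.  The Segal $d$-monoids of
  \cite{KT} are thus the $E_d$-algebras in $\cS$, and we call them
  \emph{$d$-monoids}.  A \emph{monomorphism} of spaces is an inclusion
  of components.  Model categories have functorial factorizations.
\end{para}

\begin{para}{Iterated monoidal structures.}
  A $d$-fold monoidal category \cite{BFSV} has strict products
  $\tensor_1,\dots,\tensor_d$ with a common unit $I$, and coherent
  interchange maps
  $$
  (A\tensor_j B)\tensor_i(C\tensor_j D)\longrightarrow
  (A\tensor_i C)\tensor_j(B\tensor_i D)\qquad(i<j).
  $$
  It is shown in \cite{BFSV} that these categories are the algebras over
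  an operad $\mathcal{M}_d$ in posets, with $\mathcal{M}_d(0)=*$, whose
  nerve is an $E_d$-operad.  To allow non-strict products, let
  $\cP_d(n)$ have as objects the bracketed words in the $\tensor_i$ and
  $I$ in which each of $n$ letters occurs once, and as arrows the arrows
  between their images in $\mathcal{M}_d(n)$.  The map of operads
  $\cP_d\to\mathcal{M}_d$ is an equivalence in each arity, and
  $\cP_1$-algebras are ordinary monoidal categories.
\end{para}

\begin{definition}
  A \emph{$d$-fold monoidal model category} is a model category $M$ with
  an action of $\cP_d$ such that each $(M,\tensor_i,I)$ is a monoidal
  model category.
\end{definition}

Let $M^+\subset M$ consist of the objects which are cofibrant or
isomorphic to $I$.  By \cite[\S2]{KT}, each $\tensor_i$ preserves $M^+$
and the equivalences in it, and $LM^+\simeq LM$.  Let $M_I\subset M^+$
be the full subcategory of objects equivalent to $I$.

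\begin{lemma}\label{MI}
  The functor $LM_I\to LM$ is fully faithful.  The operad $\cP_d$ acts on
  $M_I$, and its arrows act by equivalences.
\end{lemma}

\begin{proof}
  Let $M'\subset M$ consist of all objects equivalent to an object of
  $M_I$.  Cofibrant replacement gives $LM_I\simeq LM'$.  As $M'$ is
  closed under equivalences, it inherits the homotopy calculus of
  fractions of $M$ \cite{DK1}, \cite{DK2}.  So mapping spaces in $LM'$
  and $LM$ are the nerves of the same categories of zigzags
  $\cdot\xleftarrow{\sim}\cdot\to\cdot\xleftarrow{\sim}\cdot$.

  Let $\theta:w\to w'$ be an arrow of $\cP_d(n)$, and let
  $X_1,\dots,X_n\in M_I$.  Each $X_i$ is joined to $I$ by a zigzag of
  equivalences in $M^+$.  Hence $w(X_1,\dots,X_n)$ is equivalent to
  $w(I,\dots,I)\cong I$.  By naturality and 2-out-of-3,
  $\theta_{X_1,\dots,X_n}$ is an equivalence if $\theta_{I,\dots,I}$ is.
  The latter comes from an arrow of $\cP_d(0)$, which is a groupoid.
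\end{proof}

\begin{para}{Endomorphisms of the unit.}
  Mark the equivalences in the nerve of $M_I$, and all edges in the
  nerve of $\cP_d$.  By the lemma, the action is an action in marked
  simplicial sets.  These form a cartesian model for $\infty$-categories
  \cite[\S3.1]{HTT}, in which a marked nerve represents the
  localization.  So $LM_I$ is an $E_d$-algebra in $\infty$-categories,
  pointed by $I$.  Taking endomorphisms of the base point preserves
  products, and yields an $E_d$-algebra in $1$-monoids.

  If $M$ is stable, enlarge $M_I$ to the objects of $M^+$ lying in the
  thick subcategory generated by $I$.  Lemma~\ref{MI} remains true,
  because each $w$ induces a functor $(LM)^n\to LM$ which is exact in
  each variable.  Then $\operatorname{Ind}(LM_I)$ is a stable
  presentably $E_d$-monoidal $\infty$-category whose unit is a compact
  generator.  By \cite[7.1.2.6]{HA} it is the category of modules over
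  an $E_{d+1}$-ring.  We have proved:
\end{para}

\begin{theorem}\label{direct}
  Let $M$ be a $d$-fold monoidal model category.  Then $\REnd_M(I)$ is a
  $(d+1)$-monoid.  If $M$ is stable, the endomorphism spectrum of $I$ is
  an $E_{d+1}$-ring. \qed
\end{theorem}

\section{Hochschild cohomology of diagrams}

In this section $\cV$ is a presentably symmetric monoidal
$\infty$-category, and $\cA_d$ is the $\infty$-category of
$E_d$-algebras in $\cV$.

\begin{para}{Centres.}\label{centres}
  Let $J$ be small and let $f:\Phi\to\Phi'$ be a map in $\Fun(J,\cA_d)$.
  The functor $T\mapsto\Map_{\Phi/}(T\tensor\Phi,\Phi')$ on $\cA_d$ is
  represented by the \emph{centralizer} $Z(f)$.  (Apply
  \cite[5.3.1.15]{HA} in $\Fun(J,\cV)$ and take the limit over $J$.)
  Put
  $$
  \Act(T,\Phi):=\Map_{\Phi/}(T\tensor\Phi,\Phi),\qquad
  \HH(\Phi):=Z(\id_\Phi).
  $$
  By \cite[5.3.1.8]{HA}, $\HH(\Phi)$ is the final $E_{d+1}$-algebra
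  acting on $\Phi$.  An action of $R\in\cA_{d+1}$ on $\Phi$ therefore
  gives an equivalence $R\simeq\HH(\Phi)$ in $\cA_{d+1}$ precisely when
  $\Map(T,R)\to\Act(T,\Phi)$ is an equivalence for all $T\in\cA_d$.
  For $J=*$ we get the Hochschild cohomology of an algebra.  For $d=1$,
  the object underlying $Z(f)$ is that of $\Phi$-bimodule maps
  $\Phi\to\Phi'$ \cite[5.3.1.30]{HA}.
\end{para}

\begin{para}{Delooping.}\label{deloop}
  Let $\cX$ be closed symmetric monoidal.  Suppose that
  $\fB:\cA_d\to\cX_{1/}$ is symmetric monoidal and fully faithful, with
  right adjoint $\Omega$.  For $A\in\cA_d$ put $R=\Omega\End(\fB A)$, an
  algebra in $\cA_d$.  The counit makes $\fB R$ act on $\fB A$, and the
  action is pointed since $\fB R$ is pointed by its unit.  So $R$ acts
  on $A$, and
  $$
  \Act(T,A)\simeq\Map_{1/}(\fB T,\End(\fB A))\simeq\Map(T,R).
  $$
  Thus $\HH(A)\simeq\Omega\End(\fB A)$, naturally for equivalences.  The
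  right-hand side does not involve the base point of $\fB A$, so
  \emph{the map $\HH:\cA_d^\simeq\to\cA_{d+1}^\simeq$ factors through
  $\cX^\simeq$}.  We use two cases of this standard argument.

  (i) $\cV=\cS$, $\cX$ consists of $(\infty,d)$-categories, and $\fB$ is
  $d$-fold delooping \cite[\S6.3]{GH}.

  (ii) $d=1$, $\cX$ consists of presentable $\cV$-linear
  $\infty$-categories, and $\fB A=\Mod_A$ is the category of right
  modules \cite[\S4.8.5]{HA}.  Here $\End(\fB A)$ is the monoidal
  category of bimodules, and $\HH(A)$ is the algebra of endomorphisms of
  its unit.  For $\cV=\cS$ this is the $2$-monoid of \cite{KT}.  For the
  comparison with the classical Gerstenhaber structure see \cite{Farr}.
\end{para}

\begin{para}{Reduction to posets.}\label{posets}
  Every small $\infty$-category $J$ is a localization $u:P\to J$ of a
  poset \cite[Thm.~6.1]{BK}.  Restriction along $u$ is fully faithful
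  and commutes with $T\tensor-$, so $\HH(\Phi)\simeq\HH(\Phi u)$.

  Embed $P$ in its power set $\Lambda$ by $p\mapsto\{q\mid q\leq p\}$,
  and let $\Psi:\Lambda\to\cA_d$ be the right Kan extension of $\Phi u$.
  Then $\Psi|_P\simeq\Phi u$, and maps into $\Psi$ are determined by
  restriction to $P$.  Hence
  $$
  \HH(\Psi)\simeq\HH(\Phi),\qquad\Psi(\emptyset)\simeq\lim\Phi.
  $$
\end{para}

\begin{para}{The universal diagram.}\label{universal}
  Let $\cV$ be $\cS$ or $\Sp$, and $R\in\cA_{d+1}$.  Let $\cC$ be the
  $\infty$-category of left $R$-modules in $\cA_d$.  The forgetful
  functor $U:\cC\to\cA_d$ preserves filtered colimits and has left
  adjoint $R\tensor-$, and $\cC$ is compactly generated.  Let $\Phi_R$
  be the restriction of $U$ to compact objects.  It carries an action
  of $R$.

  The functor $T\tensor U$ is left Kan extended from compact objects.
  Together with the adjunction this gives
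  $$
  \Map(T\tensor\Phi_R,\Phi_R)\simeq\Map(T\tensor U,U)
  \simeq\Map(T\tensor\id,R\tensor\id),
  $$
  where $\id$ is the identity functor of $\cA_d$.  So
  $R\simeq\HH(\Phi_R)$ provided that for all $T$ the map
  $f\mapsto f\tensor\id$ is an equivalence
  \begin{equation}\tag{$*$}\label{star}
  \Map(T,R)\longrightarrow\Map_{\id/}(T\tensor\id,R\tensor\id).
  \end{equation}
\end{para}

\section{A simplicial converse to Deligne's conjecture}

In this section and the next, $\cV=\cS$.  A $0$-truncated $1$-monoid is
an ordinary monoid, and a $1$-truncated $2$-monoid is a braided monoidal
groupoid.  In the latter we say that $x$ and $y$ \emph{commute} if the
double braiding $c_{y,x}c_{x,y}$ is the identity.

\begin{lemma}\label{trunc}
  Let $d\leq2$, and let $T,A,K$ be $d$-monoids with $K$
  $(d-1)$-truncated.  Then
  $\Map(T\times A,K)\to\Map(T,K)\times\Map(A,K)$ is a monomorphism.  If
  $(f,g)$ is in its image, each $f(t)$ commutes with each $g(a)$.
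\end{lemma}

\begin{proof}
  Truncation preserves products, so we may assume $T$ and $A$
  $(d-1)$-truncated.  The case $d=1$ is clear.  For $d=2$, a braided
  functor $h$ restricting to $(f,g)$ satisfies $h(t,a)\cong f(t)g(a)$.
  Under this isomorphism its monoidal constraint is built from those of
  $f$ and $g$ and the braiding of $K$.  So monoidal isomorphisms
  $f\cong f'$, $g\cong g'$ extend uniquely to $h\cong h'$.  Finally,
  $(t,1)$ and $(1,a)$ commute in $T\times A$.
\end{proof}

\begin{lemma}\label{starS}
  For $d\leq2$ the map \eqref{star} is an equivalence.
\end{lemma}

\begin{proof}
  Its target is the product of $\Map_{\id/}(T\times\id,R)$ and
  $\Map_{\id/}(T\times\id,\id)$.  The first factor is $\Map(T,R)$, by
  evaluation at the final object of $\cA_d$.  The second can be computed
  on the full subcategory $\cF_d$ of free $d$-monoids on finite sets,
  since $\cF_d$ freely generates $\cA_d$ under sifted colimits and
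  $T\times\id$ preserves these.

  Objects of $\cF_d$ are $(d-1)$-truncated, configuration spaces of the
  plane being aspherical.  Taking the end of the monomorphisms of
  \ref{trunc}, we see that the second factor is a subspace of
  $\Map(T,\lim_{\cF_d}\id)$.  This is a point because $*$ is initial in
  $\cF_d$.  The subspace contains the projection, so it is contractible.
\end{proof}

It remains to replace a diagram by a single monoid.  Call a map $B\to C$
of $d$-monoids a \emph{lax epimorphism} if restriction from left
$C$-spaces to left $B$-spaces is fully faithful.  Such maps are closed
under composition.

\begin{lemma}\label{lax}
  Let $B\to C$ be a map of $d$-monoids, $d\geq1$.

  {\rm (a)} If it is a lax epimorphism, then it is an epimorphism in
  $\cA_d$, and $(T\times B)\amalg_BC\simeq T\times C$ for all
  $T\in\cA_d$.

  {\rm (b)} Let $N\to B$ be a map of $1$-monoids with a trivialization
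  of the composite to $C$.  If $N$ has contractible classifying space
  and $*\tensor_NB\to C$ is an equivalence, then $B\to C$ is a lax
  epimorphism.
\end{lemma}

\begin{proof}
  (a) Write $\mathrm{b}B$ for the one-object $\infty$-category of $B$.
  By the Yoneda embedding,
  $\Fun(\mathrm{b}C,\cD)\to\Fun(\mathrm{b}B,\cD)$ is fully faithful for
  every $\cD$.  By the exponential law the same holds for $B^m\to C^m$.
  In particular $\mathrm{b}B^m\to\mathrm{b}C^m$ is an epimorphism.
  Moreover, a functor $\mathrm{b}T^m\times\mathrm{b}C^m\to\cD$ is the
  same as a functor $\mathrm{b}T^m\to\Fun(\mathrm{b}B^m,\cD)$ sending
  the object into $\Fun(\mathrm{b}C^m,\cD)$.  This is the required
  pushout property after applying $\mathrm{b}(-)^m$.

  Now $B\mapsto(\mathrm{b}B^{n_1\cdots n_{d-1}})$ embeds $\cA_d$ fully
  faithfully in $(d-1)$-fold simplicial pointed $\infty$-categories, and
  a full embedding reflects pushouts and epimorphisms.

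  (b) For a $C$-space $X$ we have $C\tensor_BX\simeq *\tensor_NX$.
  As $N$ acts trivially on $X$, the map $X\to *\tensor_NX$ is an
  equivalence.  It is a section of the counit $C\tensor_BX\to X$, so the
  counit is an equivalence.
\end{proof}

\begin{para}{Semilattices of monoids.}\label{cliff}
  Let $\Lambda$ be a power set, regarded both as a poset and as a
  discrete commutative monoid under union.  For a space $B$ over
  $\Lambda$, let $(DB)(e)$ be the part of $B$ lying over subsets of $e$.
  The functor $D:\cS_{/\Lambda}\to\Fun(\Lambda,\cS)$ is symmetric
  monoidal from the convolution product to the pointwise product,
  because $f\cup g\subset e$ means $f\subset e$ and $g\subset e$.  Its
  right adjoint $G\Psi=\coprod_e\Psi(e)$ is then lax symmetric monoidal.
  For every $d$ we obtain an adjunction
  $$
  D:(\cA_d)_{/\Lambda}\rightleftarrows\Fun(\Lambda,\cA_d):G.
  $$
  The functor $G$ preserves products and sends a constant diagram $R$ to
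  $R\times\Lambda$.  So an action of $R\in\cA_{d+1}$ on $\Psi$ gives an
  action on $G\Psi$ over $\Lambda$.

  \emph{Each component $(DG\Psi)(e)\to\Psi(e)$ of the counit is a lax
  epimorphism.}  Indeed, $*\to\Psi$ induces $\Lambda\to G\Psi$, and we
  apply \ref{lax}(b) to $N=\{\emptyset,e\}\subset\Lambda$.  The functor
  $*\tensor_N-$ splits the idempotent $e$; in particular
  $*\tensor_N*\simeq*$.  Multiplication by $e$ maps $(DG\Psi)(e)$ into
  the summand $\Psi(e)$.  It is homotopic to the identity there, since
  the counit is the identity on this summand and sends $e$ to $1$.  So
  the splitting is $\Psi(e)$, as required.
\end{para}

The idempotents $e$ are central in $G\Psi$, which makes $\HH(G\Psi)$ too
large.  The following monoid will serve to remove them.

\begin{lemma}\label{K}
  For $d\leq2$ there is a $(d-1)$-truncated $d$-monoid
  $K=\{1\}\amalg Y$ such that $Y$ is a two-sided ideal, no point of $Y$
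  commutes with all of $K$, and both $*\tensor_K*$ and $*\tensor_KY$ are
  contractible.
\end{lemma}

\begin{proof}
  For $d=1$ take $Y=\{a,b\}$, with $xy=x$ for $x,y\in Y$.  Then
  $ab\neq ba$.  As $a$ is idempotent, the right $K$-set $*=aK$ and the
  left $K$-set $Y=Ka$ are retracts of $K$.  Their homotopy orbits are
  therefore contractible.

  For $d=2$, the objects of $K$ are the finite or countable sets, and
  $Y$ consists of the non-empty ones.  An arrow $S\to S'$ is a pair
  $(\sigma,\varphi)$ of a bijection and an arbitrary function
  $\varphi:S\times S\to\Z$, with composition
  $$
  (\sigma',\varphi')(\sigma,\varphi)=
  (\sigma'\sigma,\ \varphi+\varphi'\circ(\sigma\times\sigma)).
  $$
  The product is disjoint union, functions being extended by zero.  The
  braiding $c_{S,S'}$ is the usual symmetry together with the
  characteristic function $\chi_{S\times S'}$.  It is natural, and the
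  hexagons hold because $\chi_{S\times S'}$ is additive in $S$ and in
  $S'$.  The double braiding is
  $(\id,\chi_{S\times S'}+\chi_{S'\times S})$, so no two non-empty sets
  commute.

  Let $F:K\to K$ take the sum of countably many copies of an object or
  arrow.  Then $S\amalg F(S)\cong F(S)$ naturally.  For the group
  completion $\iota:K\to K^{\mathrm{gp}}$ this gives
  $[\iota][\iota F]=[\iota F]$ in the group $[K,K^{\mathrm{gp}}]$, so
  $\iota$ is null-homotopic.  By the group completion theorem
  \cite{McDS}, $\iota$ identifies $H_*(K^{\mathrm{gp}})$ with
  $H_*(K)[(\pi_0K)^{-1}]$.  Thus $K^{\mathrm{gp}}$ is an acyclic loop
  space.  It is therefore contractible, and so is $*\tensor_K*$.

  Let $\cD$ be the category of elements of the left $K$-space $K$.  An
  arrow $x\to x'$ is a pair $(k,f:kx\cong x')$.  Such pairs have no
  automorphisms, so $\cD$ is an ordinary category.  It has an initial
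  object, and $*\tensor_KY$ is the classifying space of its full
  subcategory $\cD_Y$ on $Y$.  Fix $y\in Y$.  Then $x\mapsto xy$ is a
  functor $\cD\to\cD_Y$.  The arrows $(y,c_{y,x}):x\to xy$ are natural
  in $x$, by the hexagon $c_{y,kx}=(k\,c_{y,x})(c_{y,k}\,x)$.  So the
  identity of $\cD_Y$ is homotopic to a functor factoring through $\cD$,
  and $*\tensor_KY$ is contractible.
\end{proof}

\begin{para}{The construction.}
  Let $d\leq2$ and let $R$ be a $(d+1)$-monoid.  By \ref{universal},
  \ref{starS} and \ref{posets}, $R\simeq\HH(\Psi)$ for a diagram $\Psi$
  indexed by a power set $\Lambda$.  Put $C=G\Psi$ and
  $$
  A:=(K\times\Psi(\emptyset))\cup(Y\times C)\ \subset\ K\times C.
  $$
  This is a union of components which contains the unit and is closed
  under multiplication, so it is a $d$-monoid.  It lies over $\Lambda$
  through $C$.  The action of $R$ on the factor $C$ is over $\Lambda$,
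  so it restricts to $A$.

  The projection $A\to C$ is adjoint to a map $\varepsilon:DA\to\Psi$,
  with components
  $$
  (DA)(e)\longrightarrow(DC)(e)\longrightarrow\Psi(e).
  $$
  The fibres of the first map are $K$ or $Y$, with the left action of
  the submonoid $K\times\{1\}$.  By \ref{K} and \ref{lax}(b) it is a lax
  epimorphism.  So is the second, by \ref{cliff}.  Hence \ref{lax}(a)
  shows that $\varepsilon$ induces an equivalence
  \begin{equation}\label{eps}
  \Act(T,\Psi)\simeq\Map_{DA/}(T\times DA,\Psi).
  \end{equation}

  We now compute $\Act(T,A)$.  It is the subspace of
  $$
  \Map_{A/}(T\times A,K)\times\Map_{A/}(T\times A,C)
  $$
  consisting of the maps which land in $A$.  Since $A\to K$ is
  surjective, \ref{trunc} shows that the first factor embeds in the
  space of maps $T\to K$ whose values commute with all of $K$.  These
  maps land in $\{1\}$, so the first factor is contractible, and its
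  point sends $T$ to $1$.  A map then lands in $A$ exactly when its
  second component sends $T$ into $\Psi(\emptyset)$.  This says that the
  second component is a map over $\Lambda$, where $T\times A$ lies over
  $\Lambda$ through $A$.  By adjunction,
  $$
  \Act(T,A)\simeq\Map_{DA/}(T\times DA,\Psi).
  $$
  By naturality of the counit, this equivalence and \eqref{eps} are
  compatible with the maps from $\Map(T,R)$ given by the two actions.
  So $\Map(T,R)\simeq\Act(T,A)$, and \ref{centres} gives
  $R\simeq\HH(A)$.  Since $1$-monoids can be made strict, we conclude:
\end{para}

\begin{theorem}\label{converse}
  Every simplicial $2$-monoid is equivalent to $\HH(A)$ for a simplicial
  monoid $A$.  Every $3$-monoid is equivalent to $\HH(A)$ for a
  $2$-monoid $A$. \qed
\end{theorem}

\section{Higher dimensional obstructions}

\begin{para}{Rotations.}
  The group $SO(d)$ acts on the little $d$-discs operad, hence on
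  $\cA_d$ and on its category of monoids $\cA_{d+1}$.  Let $\cO$ be the
  $E_{d+1}$-operad whose little objects are products of a little
  $d$-disc and a little interval.  The bifunctor of the additivity
  theorem, with values in $\cO$, is equivariant.  So the action on
  $\cA_{d+1}$ comes from the rotation action on $\cO$.  Note that
  $\cO(2)$ is equivariantly equivalent to the unit sphere
  $S^d\subset\mathbb{R}^d\oplus\mathbb{R}$.

  If $SO(d)$ acts on $\cX$, then for $x\in\cX$ and $\gamma\in\pi_jSO(d)$
  we write $\gamma_x\in\pi_j(\cX^\simeq,x)$ for the image of $\gamma$
  under the orbit map.  Equivariant functors preserve these classes.  We
  write $R^\times$ for the invertible components of a monoid $R$.
\end{para}

\begin{lemma}\label{obstr}
  Let $R=\HH(A)$ for a $d$-monoid $A$, and suppose $R^\times\simeq*$.
  Then $\gamma_R=0$ for all $\gamma\in\pi_jSO(d)$ with $j\geq d+1$.
\end{lemma}

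\begin{proof}
  The map $\HH:\cA_d^\simeq\to\cA_{d+1}^\simeq$ is equivariant, being
  defined by a universal property in $\cA_d$.  So $\gamma_R$ is the
  image of $\gamma_A$.  By \ref{deloop}(i), the map on $\pi_j$ factors
  through $\pi_{j-1}\operatorname{Aut}(\fB A)=\pi_{j-1-d}(R^\times)=0$.
\end{proof}

\begin{lemma}\label{example}
  There is a $(d+1)$-monoid $R$ with $R^\times\simeq*$ and the following
  property: if $\gamma\in\pi_jSO(d)$, $j\geq2$, has non-zero image in
  $\pi_j\Map(S^d,S^d)$, then $\gamma_R\neq0$.
\end{lemma}

\begin{proof}
  Let $\Phi:\cF_{d+1}\to\cA_{d+1}$ be the inclusion of the free algebras
  $F(n)$ on $n\geq0$ generators.  Form $\Psi$ as in \ref{posets} and put
  $R=G\Psi$.  Then $R^\times\subset\Psi(\emptyset)\simeq F(0)=*$.

  Suppose $\gamma_R=0$.  The functor $G$ is equivariant, as it comes
  from a lax symmetric monoidal functor.  Both arrows in
  $$
  \Map(\Psi,\Psi)\to\Map(DR,\Psi)\simeq\Map_{/\Lambda}(R,R)\to\Map(R,R)
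  $$
  are monomorphisms: the first by \ref{cliff} and \ref{lax}(a), and the
  second because $\Lambda$ is discrete.  Hence $\gamma_\Psi=0$.
  Restriction gives $\gamma_{\Phi u}=0$, and then $\gamma_\Phi=0$
  because $u$ is a localization.

  The orbit of $\Phi$ lies in the fibre of
  $\Fun(\cF_{d+1},\cA_{d+1})^\simeq\to\Fun(\cF_{d+1},\cS)^\simeq$ over
  the forgetful functor $V$.  This functor is corepresented by $F(1)$,
  so its automorphism space is $\cO(1)\simeq*$.  The fibre is thus a
  union of components, and $\gamma$ vanishes in it.  A point of the
  fibre is an $\cO$-algebra structure on $V$, and so gives a map
  $\cO(2)\to\Map(V\times V,V)\simeq F(2)$.  Along the orbit these maps
  are the rotations of $\cO(2)$, followed by its inclusion as a
  component of $F(2)$.  So $\gamma$ vanishes in $\pi_j\Map(S^d,S^d)$.
\end{proof}

\begin{lemma}\label{J}
  For each $d\geq3$ there are $j\geq d+1$ and $\gamma\in\pi_jSO(d)$ with
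  non-zero image in $\pi_j\Map(S^d,S^d)$.
\end{lemma}

\begin{proof}
  Up to sign, the Hopf construction on $S^j\times S^d\to S^d$ is the
  suspension of $J\gamma\in\pi_{j+d}S^d$.  It suffices to make this
  suspension non-zero.  We use the notation and computations of
  \cite[Ch.~V]{Toda}.

  For $d=3$, the map $J:\pi_3SO(3)\to\pi_6S^3$ is onto.  Composing a
  generator with $\eta$ gives $\gamma\in\pi_4SO(3)$ with
  $J\gamma=\nu'\eta_6\neq0$, and suspension is injective on $\pi_*S^3$.
  For $d=4$, compose quaternion multiplication $S^3\to SO(4)$ with
  $\eta^2$.  Then $j=5$, and $J\gamma$ suspends to the generator
  $\nu_5\eta_8^2$ of $\pi_{10}S^5=\Z/2$.

  For $d\geq5$ write $d=2n+1$ or $2n+2$, and take $j=4n-1\geq d+1$.
  Away from $2$, the quotient $SO(2m+3)/SO(2m+1)$ is a sphere of
  dimension $4m+3$.  So $\pi_jSO(2n+1)\to\pi_jSO$ is onto away from $2$.
  The stable $J$-homomorphism on $\pi_{4n-1}SO$ has image of order
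  divisible by $3$ \cite{Adams}, so some $J\gamma$ is stably non-zero.
\end{proof}

Together the three lemmas show that Theorem~\ref{converse} covers the
whole possible range.

\begin{theorem}\label{failure}
  For every $d\geq3$ there is a $(d+1)$-monoid which is not equivalent
  to the Hochschild cohomology of any $d$-monoid. \qed
\end{theorem}

\section{The linear case}

From now on $d=1$.  We begin with $\cV=\Sp$, and write $\nat$ for the
spectrum of natural transformations.

\begin{lemma}\label{linear}
  For spectra $M_0,M_1,\dots$, let
  $H(E)=\bigoplus_mM_m\tensor E^{\tensor m}$.  Then
  $M_1\to\nat(\id_{\Sp},H)$ is an equivalence.
\end{lemma}

\begin{proof}
  We have $E\simeq\colim_r\Sigma^{-r}\Sigma^\infty\Omega^\infty\Sigma^rE$.
  By the Yoneda lemma $\nat(\id,H)\simeq\lim_r\Sigma^r\bar H(S^{-r})$,
  where $\bar H$ is the sum of the terms with $m\geq1$.  On the $m$-th
  term the transition map is induced by the diagonal $S^1\to S^m$.  This
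  is the identity for $m=1$ and is null for $m\geq2$.
\end{proof}

\begin{lemma}\label{starSp}
  For $\cV=\Sp$ and $d=1$ the map \eqref{star} is an equivalence.
\end{lemma}

\begin{proof}
  We must show that $R\to Z(\id\to R\tensor\id)$ is an equivalence.  By
  \ref{centres} and the bar resolution, the target is the totalization
  of the natural Hochschild cochains
  $C^n=\nat_X(X^{\tensor n},R\tensor X)$, where $X$ ranges over ring
  spectra.  The functor $X\mapsto(X,\dots,X)\in\Sp^n$ has as left
  adjoint the tensor algebra on $E_1\oplus\dots\oplus E_n$.  Hence
  $$
  C^n\simeq\nat_{E_1,\dots,E_n}\Big(E_1\tensor\dots\tensor E_n,\
  \bigoplus_{m}R\tensor(E_1\oplus\dots\oplus E_n)^{\tensor m}\Big).
  $$
  By \ref{linear}, applied one variable at a time, only the multilinear
  terms contribute.  So the cosimplicial map
  $R\tensor(\Sigma_\bullet)_+\to C^\bullet$ given by the action of the
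  associative operad is an equivalence.  Here $w\in\Sigma_n$ acts as the
  cochain $x_{w(1)}\cdots x_{w(n)}$.

  Totalization depends only on the cofaces.  We decompose
  $\Sigma_\bullet$ by primitive permutations, as Markl does for chain
  complexes \cite[Thm.~13]{Markl}.  Write $w$ as the word
  $0,w(1),\dots,w(n),n+1$.  The coface $d^i$ replaces the letter $i$ by
  $i,i+1$ and raises the larger letters.  Let $\beta(w)\subset[n]$ be
  the set of letters $i$ not immediately followed by $i+1$.  It is empty
  only for the identity, and $\beta(d^iw)=d^i\beta(w)$.  For $w\neq\id$,
  contracting all adjacent pairs $i,i+1$ writes $w$ uniquely as
  $\alpha_*v$, where $\alpha:[m]\to[n]$ is injective and $v\in\Sigma_m$
  has $\beta(v)=[m]$.  Thus, compatibly with cofaces,
  $$
  (\Sigma_n)_+\cong S^0\vee\bigvee_v Q_{m(v)}([n]_+).
  $$
  Here $Q_m(S_+)$ is the set of $(m+1)$-element subsets of $S$, with a
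  base point added.  For each $n$ only finitely many terms are
  non-trivial.

  Now $Q_m$ is a functor on finite pointed sets: a subset goes to its
  image if that is again such a subset, and to the base point otherwise.
  The cosimplicial pointed set $[\bullet]_+$, coaugmented by $*$, is
  split by the extra codegeneracy $0\mapsto*$, $i\mapsto i-1$.  So
  $R\tensor Q_m([\bullet]_+)$ has totalization zero.  It follows that
  $\operatorname{Tot}C^\bullet\to C^0=R$ is an equivalence, and our map
  is a section of it.
\end{proof}

\begin{para}{Forgetting linearity.}\label{forget}
  Let $\cW$ be stable and presentably symmetric monoidal, and suppose
  the multiplication $\cW\tensor\cW\to\cW$ is a localization.  For a
  presentable $\cW$-linear category $\cN$, the monoidal functor
  $\End_{\cW}(\cN)\to\End(\cN)$ between categories of
  colimit-preserving endofunctors is then fully faithful.  Indeed, it is
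  the restriction
  $$
  \Fun_{\cW\tensor\cW}(\cW,\End(\cN))\longrightarrow
  \Fun_{\cW\tensor\cW}(\cW\tensor\cW,\End(\cN)).
  $$
  Tensor products of presentable categories preserve localizations, so
  the bar resolution writes this as a limit of fully faithful functors.
\end{para}

\begin{para}{From a diagram to a ring.}
  Let $R$ be an $E_2$-ring.  By \ref{universal}, \ref{starSp} and
  \ref{posets}, $R\simeq\HH(\Phi)$ for a diagram $\Phi$ of ring spectra
  over a poset $P$.  Let $\cW=\Fun(P,\Sp)$ and $\cN=\Mod_\Phi(\cW)$.
  The multiplication of $\cW$ is restriction along the diagonal
  $P\to P\times P$.  As $P$ is a poset the diagonal is fully faithful,
  so this restriction is a localization.  By \ref{deloop}(ii), applied
  in $\cW$, and \ref{forget}, we have $R\simeq\End(\id_{\cN})$ as
  $E_2$-rings.

  The objects $N_p$ corepresenting evaluation at $p\in P$ are compact
  generators of $\cN$.  Put $N=\bigoplus_pN_p$ and $A=\End(N)$, and let
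  $\ell=-\tensor_AN:\Mod_A\to\cN$.  Applying $\hom(N_p,-)$ to the counit
  $\hom(N,X)\tensor_AN\to X$ gives
  $$
  \hom(N,X)\tensor_A\hom(N_p,N)\longrightarrow\hom(N_p,X).
  $$
  This is an equivalence because $N_p$ is a retract of $N$.  So $\ell$
  is a localization, and $\End(\id_{\cN})\to\End(\ell)$ is an
  equivalence.  On the other hand, $\End(\ell)$ consists of the
  $A$-linear endomorphisms of $N$, that is, of the bimodule maps
  $A\to\hom(N,N)=A$.  So $\HH(A)\to\End(\ell)$ is an equivalence too.

  The endomorphisms of the arrow $\ell$ form a monoidal category
  $$
  \End(\Mod_A)\times_{\Fun(\Mod_A,\cN)}\End(\cN)
  $$
  with monoidal projections to both factors.  By the previous paragraph,
  both projections induce equivalences on endomorphisms of the unit.
  This proves:
\end{para}

\begin{theorem}\label{spectra}
  Every $E_2$-ring spectrum is equivalent, as an $E_2$-ring, to $\HH(A)$
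  for an associative ring spectrum $A$. \qed
\end{theorem}

\begin{para}{Algebraic extensions of $\Q$.}\label{algebraic}
  Write $\HH(A/k)$ for Hochschild cohomology in $\cV=\Mod_k$.  Let $k$
  be algebraic over $\Q$, let $R$ be an $E_2$-algebra over $k$, and take
  $A$ as in Theorem~\ref{spectra}.  The monoidal category $\Mod_R$ is an
  algebra over $\Mod_k$ and acts on $\Mod_A$.  This makes $\Mod_A$ and
  the action $k$-linear.  So $A$ is a $k$-algebra, which we may take to
  be a dg algebra, and $R\simeq\HH(A)$ lifts to a map $R\to\HH(A/k)$ of
  $E_2$-algebras over $k$.  The multiplication
  $k\tensor k=k\tensor_\Q k\to k$ is flat and surjective, so
  \ref{forget} applies to $\cW=\Mod_k$.  Hence $\HH(A/k)\simeq\HH(A)$,
  and the lift is an equivalence.
\end{para}

For other fields there is an obstruction parallel to \ref{obstr}.  For a
connective $k$-module $E$, let $\Der(E)$ be the space of $E_\infty$-ring
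sections of the projection $k\oplus E\to k$.  They need not be
$k$-linear.

\begin{lemma}\label{KS}
  Let $k$ be a field, and suppose $R=\HH(A/k)$ is concentrated in degree
  zero.  Then every $\delta\in\Der(k[i])$, $i\geq0$, extends to an
  $E_2$-ring section of $R\oplus R[i]\to R$.
\end{lemma}

\begin{proof}
  Let $\cA_2(S)$ denote the connective $E_2$-algebras over $S$, and let
  $\Def(E)$ be the fibre of $\cA_2(k\oplus E)^\simeq\to\cA_2(k)^\simeq$
  over $R$.  Base change $f\mapsto f^*R$ gives a natural pointed map
  $\Der(E)\to\Def(E)$.  We have $k\oplus E\simeq k\times_{k\oplus E[1]}k$,
  and connective modules over this ring form the corresponding fibre
  product of categories \cite[16.2.0.2]{SAG}.  So both functors satisfy
  $F(E)\simeq\Omega F(E[1])$.  The map on $\pi_0$ for $E=k[i]$ is
  therefore the map on $\pi_3$ for $E=k[i+3]$.

  Put $S=k\oplus k[i+3]$.  Since $S$ is perfect over $k$ through any
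  section $f$, the natural map $f^*R\to\HH(f^*A/S)$ is an equivalence.
  By \ref{deloop}(ii), the map $\Der(k[i+3])\to\cA_2(S)^\simeq$ thus
  factors through the space of $S$-linear categories.  The third
  homotopy group of that space at $\Mod_{A\tensor_kS}$ is
  $\pi_1(R\tensor_kS)=0$.  Moreover $\pi_3\Def(k[i+3])$ injects into
  $\pi_3\cA_2(S)^\simeq$, because the fibration defining $\Def$ has a
  section.  So our map on $\pi_3$ is zero.

  Hence $\delta^*R$ is the trivial deformation, and
  $R\to\delta^*R\simeq R\oplus R[i]$ is the required section.
\end{proof}

\begin{para}{Transcendental elements.}\label{transc}
  Suppose $k$ has characteristic zero and $t\in k$ is transcendental.
  Choose a derivation $\partial$ of $k$ with $\partial t=1$, and put
  $$
  R=k[x,y]/(f),\qquad f=xy(x-y)(x-ty).
  $$
  If $R\simeq\HH(A/k)$, then $\partial$ extends to $R$, by \ref{KS} with
  $i=0$.  Lift the extension to $k[x,y]$ and take its degree-preserving
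  part $\partial'$.  Then $\partial'f\in(f)$, so each of the four linear
  factors divides its own derivative.  The first three force
  $\partial'x=ax$ and $\partial'y=ay$ for a single $a\in k$.  But then
  $\partial'(x-ty)=a(x-ty)-y$, a contradiction.
\end{para}

\begin{para}{Positive characteristic.}\label{charp}
  Suppose $k$ has characteristic $p$.  We use a standard non-liftable
  algebra, which goes back to Koblitz (cf.~\cite[\S3]{BO}):
  $$
  R=k[x_1,\dots,x_6]/(x_1^p,\dots,x_6^p,\ u+v+w),
  $$
  where $u=x_1x_2$, $v=x_3x_4$, $w=x_5x_6$.  The reduction modulo $p^2$
  of a Cohen ring of $k$ is a square-zero extension of $k$, classified
  by some $\delta\in\Der(k[1])$ \cite[\S7.4.1]{HA}.  Suppose
  $R\simeq\HH(A/k)$.  Pulling back the section of \ref{KS} along the
  zero section gives a discrete $E_2$-ring $\tilde R$, hence a
  commutative ring.  It is an extension of $R$ by $R$ in which $p$ is
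  the element $1$ of the kernel.  So $\tilde R/p=R$, and multiplication
  by $p$ induces $R\cong p\tilde R$.

  In $\tilde R$, the $p$-th power of an element depends only on its
  class modulo $p$.  Choose lifts $\tilde x_i$.  As
  $\tilde x_i^p\in p\tilde R$, we get
  $\tilde u^p=\tilde v^p=\tilde w^p=0$, and so
  $(\tilde u+\tilde v)^p=(-\tilde w)^p=0$.  Dividing by $p$ gives
  $$
  \sum_{0<r<p}\tfrac1p\tbinom pr\,u^rv^{p-r}=0\quad\text{in }R.
  $$
  Grade $R$ by $\Z^3$, giving $x_{2s-1}$ and $x_{2s}$ the weights $e_s$
  and $-e_s$.  The part of weight zero is
  $k[u,v,w]/(u^p,v^p,w^p,u+v+w)=k[u,v]/(u^p,v^p)$.  The sum is non-zero
  there, since $uv^{p-1}$ has coefficient $1$.  This is a contradiction.
\end{para}

Paragraphs \ref{algebraic}, \ref{transc} and \ref{charp} cover all
fields, and give the converse to Deligne's conjecture in its original
setting:

\begin{theorem}\label{fields}
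  If $k$ is algebraic over $\Q$, every $E_2$-algebra over $k$ is
  equivalent to $\HH(A/k)$ for a dg $k$-algebra $A$.  Over any other
  field there is a finitely generated commutative algebra which is not
  of this form. \qed
\end{theorem}

\end{document}
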